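\documentclass{amsart}

\title[Approximation and integrality on special coverings]{L\"uck Approximation and Atiyah Integrality for Coherent Sheaves and Elliptic Operators on Special Coverings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage[top=2.5cm,bottom=2.5cm,left=4cm,right=4cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathcal A}
\newcommand{\U}{\mathcal U}
\newcommand{\V}{\mathcal V}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\OO}{\mathcal O}
\newcommand{\one}{\mathbf 1}
\newcommand{\kt}{\kappa^{(2)}}
\newcommand{\Dcoh}{D^b_{\mathrm{coh}}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Tor}{Tor}

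\theoremstyle{definition}
\newtheorem{definition}{Definition}[subsection]
\newtheorem{remark}[definition]{Remark}
\newtheorem{example}[definition]{Example}
\theoremstyle{plain}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem*{theorem*}{Theorem}
\newtheoremstyle{named}{}{}{\itshape}{}{\bfseries}{.}{.5em}{\thmnote{#3}}
\theoremstyle{named}
\newtheorem*{namedtheorem}{}

\begin{document}

\begin{abstract}
We prove L\"uck approximation for the cohomology of all coherent sheaves on a compact complex manifold, and for the kernels of all elliptic operators on a closed manifold, whenever the deck group virtually embeds in a right-angled Artin group. If the deck group itself embeds, we show that the $L^2$-dimension is an integer and equals the least normalized dimension obtained by twisting with a flat unitary bundle. No positivity, K\"ahler or arithmetic hypothesis is needed. Admissible deck groups include finitely generated subgroups of products of free and surface groups and, for the first result, Coxeter groups and closed hyperbolic $3$-manifold groups.
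\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
The finite coverings of a compact manifold often remember the analysis of an infinite one. Let $\widetilde M\to M$ be a Galois covering of a closed manifold with group $\Gamma$. Let $\Gamma_1\supset\Gamma_2\supset\cdots$ be normal subgroups of finite index with trivial intersection, and put $M_i=\Gamma_i\backslash\widetilde M$. The model result is due to L\"uck \cite{Luck94}:
\begin{theorem*}[L\"uck]
The normalized Betti numbers $b_q(M_i)/[\Gamma:\Gamma_i]$ converge to the von Neumann dimension of the space of $L^2$-harmonic $q$-forms on $\widetilde M$.
\end{theorem*}

Von Neumann dimensions were introduced into geometry by Atiyah \cite{Atiyah}, and not only for differential forms. Any elliptic differential operator $P$ on $M$ lifts to operators $P_i$ on $M_i$ and $\widetilde P$ on $\widetilde M$, and the $L^2$-kernel of $\widetilde P$ has a finite real dimension $\kt(P)$.
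\begin{theorem*}[Atiyah]
$\kt(P)-\kt(P^*)$ is the index of $P$.
\end{theorem*}

The difference is therefore an integer, and it can be read off from any finite covering. For the individual terms one has Kazhdan's inequality \cite{Kazhdan},
\[\limsup_{i\to\infty}\frac{\dim\ker P_i}{[\Gamma:\Gamma_i]}\le\kt(P),\]
and two problems arise:
\begin{enumerate}
\item \emph{Approximation.} For which groups do the normalized dimensions converge to $\kt(P)$, for every $P$?
\item \emph{Integrality.} For which groups is $\kt(P)$ an integer, for every $P$?
\end{enumerate}

\textbf{Coherent cohomology in towers.}
The case of greatest geometric interest is the Dolbeault Laplacian of a holomorphic vector bundle, or more generally of a coherent sheaf $\F$, on a compact complex manifold $X$. The first problem then asks for the growth of $h^q(X_i,\F)$. For $\F=\Omega^p_X$ on a K\"ahler manifold the answer follows from L\"uck's theorem, Kazhdan's inequality and the Hodge decomposition. It is also known when a vanishing theorem reduces the question to an index, and for homogeneous bundles on locally symmetric spaces \cite{DGW}. Abelian coverings are governed by Floquet theory and by cohomology jump loci, see \cite{Kuchment,DCL}.

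For a general sheaf and a non-abelian group these methods do not apply. The proof of L\"uck's theorem triangulates $M$ and works with a finite matrix over the group ring. The same is true of its extension to complex coefficients by Jaikin-Zapirain \cite{JZ19}, and of the integrality theorems for free groups \cite{Linnell} and right-angled Artin groups \cite{LOS}. A Dolbeault complex has no such combinatorial model. One can reduce it to a finite matrix, but the entries are then infinite series of group elements.

Recall that the right-angled Artin group $A(\Lambda)$ of a finite simplicial graph $\Lambda$ is generated by the vertices, with the relations that adjacent vertices commute. We call a finitely generated group \emph{special} if it embeds in some $A(\Lambda)$, compare \cite{HW08}, and \emph{virtually special} if it has a special subgroup of finite index. Free groups, free abelian groups and orientable surface groups \cite{CW} are special. So are all finitely generated subgroups of finite products of these. Finitely generated Coxeter groups \cite{HW10}, cubulated hyperbolic groups and fundamental groups of closed hyperbolic $3$-manifolds \cite{Agol} are virtually special.
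\medskip

\noindent\textbf{Contents of the paper.}
\newline
\emph{Elliptic operators.}
We solve the first problem affirmatively for all virtually special groups and the second for all special groups. For a finite-dimensional unitary representation $W$ of $\Gamma$, let $P_W$ be the twist of $P$ by the associated flat bundle.
\begin{namedtheorem}[Theorem \ref{ThmElliptic}]
Let $P$ be an elliptic differential operator on $M$, and suppose that $\Gamma$ has a special subgroup of finite index $d$. Then
\[\lim_{i\to\infty}\frac{\dim\ker P_i}{[\Gamma:\Gamma_i]}=\kt(P)\in\tfrac1d\Z.\]
If $\Gamma$ is special, then
\[\kt(P)=\min_W\frac{\dim\ker P_W}{\dim W}.\]
\end{namedtheorem}
The convergence holds along every sequence of finite-dimensional unitary representations whose characters tend to the regular one. In particular the coverings $M_i$ need not be Galois or nested.

The main step is an inequality, and it needs no estimate on small eigenvalues. We encode $P$ by a \emph{Fredholm system} $T$, which is an element of the group ring with operator coefficients, and prove:
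\begin{namedtheorem}[Theorem \ref{ThmTree}]
Let $G$ be a countable group, $S\subset G$ any subgroup, and $\Gamma=\langle G,t\mid [t,S]=1\rangle$. Let $r:\Gamma\to G$ be the retraction with $r(t)=1$. Then every Fredholm system $T$ over $\Gamma$ satisfies $\kt(T)\le\kt(r_*T)$.
\end{namedtheorem}
The idea is to cut the $L^2$-solutions into pieces along the Bass--Serre tree. The pieces generate a subsystem with no cokernel, because a tree carries no summable cycle. So $\kt(T)$ is the \emph{index} of that subsystem, and an index survives the deformation of $t$ to $1$. Integrality is then proved with matrix models of $A(\Lambda)$ on which a finite Heisenberg group acts.

\emph{Coherent sheaves.}
Applying this to superconnections we obtain:
\begin{namedtheorem}[Theorem \ref{ThmCoherent}]
Let $X$ be a compact complex manifold, $\F\in\Dcoh(X)$, and $\widetilde X\to X$ a Galois covering whose group $\Gamma$ has a special subgroup of finite index $d$. Then for every $q$
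\[\lim_{i\to\infty}\frac{h^q(X_i,\F)}{[\Gamma:\Gamma_i]}=h^q_{(2)}(\widetilde X,\F)\in\tfrac1d\Z.\]
If $\Gamma$ is special, then $h^q(X,\F\otimes W)\ge\dim W\cdot h^q_{(2)}(\widetilde X,\F)$ for all $W$, and some $W$ gives equality in all degrees at once.
\end{namedtheorem}
For instance, a vector bundle which has a non-zero $L^2$ holomorphic section on a special covering has a non-zero holomorphic section on $X$ itself.

We do not settle the approximation problem for arbitrary residually finite groups. Our method cannot do so, since the inequality on which it rests fails for some ball quotients (Remark \ref{RmkFake}).
\medskip

\noindent\textbf{Relation with other work.}
For finite matrices over $\C[\Gamma]$ with $\Gamma$ special, approximation and integrality follow from \cite{LOS,JZ19}, and the maximality of the von Neumann rank follows from \cite{JZ21}. What is new here is the passage to elliptic operators. For these, Sunada \cite{Sunada} used the reduced $C^*$-algebra of $\Gamma$ to control projections onto isolated parts of the spectrum. We assume no spectral gap.

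The argument on the tree has finite-dimensional ancestors. These are Linnell's use of a Fredholm module \cite{Linnell}, the description of the point spectrum of periodic trees by Aomoto \cite{Aomoto} and by Banks, Garza-Vargas and Mukherjee \cite{BGM}, and the zero blocks that Mai, Speicher and Yin \cite{MSY} extract from the kernel of a linear pencil. The index theory is that of Breuer \cite{Breuer}. Tensor product models for right-angled Artin groups appear in \cite{CC,MT}. Proposition \ref{PropDivisible} is an analytic, partially commutative version of the fact that generic matrix ranks are multiples of the matrix size, see \cite{IQS}.
\medskip

\noindent\textbf{Notations and conventions.}
Groups are countable, Hilbert spaces are complex and separable, and representations are non-zero. The trivial one-dimensional representation is denoted by $\one$. On $\ell^2\Gamma$ we put $\lambda(g)\delta_h=\delta_{gh}$ and $R_g\delta_h=\delta_{hg}$. For $Y\subset\Gamma$ we write $1_Y$ for the orthogonal projection onto $\ell^2Y$. An operator on one factor of a tensor product is extended by the identity without change of notation.

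A sequence $(W_i)$ of finite-dimensional unitary representations is \emph{asymptotically regular} if
\[\frac{\Tr W_i(g)}{\dim W_i}\longrightarrow0\qquad\text{for every }g\neq1.\]
This holds for $W_i=\C[\Gamma/\Gamma_i]$ in a tower as above, and more generally for sequences of subgroups satisfying Farber's condition \cite{Farber}.

\section{Fredholm theory over group algebras}
\subsection{Hilbert modules}
A \emph{Hilbert module} is a closed subspace $\U\subset\ell^2\Gamma\otimes H$, with $H$ a Hilbert space, which is invariant under all $R_g$. Morphisms are bounded maps commuting with the $R_g$. If $\Pi$ is the orthogonal projection onto $\U$ and $(\xi_j)$ is an orthonormal basis of $H$, then
\begin{equation}\label{EqDim}
\dim_\Gamma\U:=\sum_j\langle\Pi(\delta_1\otimes\xi_j),\delta_1\otimes\xi_j\rangle\in[0,\infty].
\end{equation}
This dimension is additive, and every morphism $f:\U\to\V$ satisfies
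\begin{equation}\label{EqRankNullity}
\dim_\Gamma\U=\dim_\Gamma\ker f+\dim_\Gamma\overline{f(\U)},
\end{equation}
see \cite[Theorem 1.12]{LuckBook}.

\begin{definition}
A morphism $f:\U\to\V$ is \emph{left Fredholm} if there is an orthogonal decomposition into Hilbert modules $\U=\U_0\oplus\U_1$ such that $\dim_\Gamma\U_0<\infty$ and $f$ is bounded below on $\U_1$. Its \emph{index} is
\[\ind f:=\dim_\Gamma\ker f-\dim_\Gamma\big(\V\ominus\overline{f(\U)}\big)\in[-\infty,\infty).\]
\end{definition}

\begin{lemma}\label{LemIndex}
The index is constant along a norm continuous path $(f_s)_{s\in[0,1]}$ of left Fredholm morphisms $\U\to\V$.
\begin{proof}
Fix $s_0$ and decompose $\U$ for $f_{s_0}$ as in the definition. Let $\V_1=f_{s_0}(\U_1)$, which is closed, and let $\V_0$ be its orthogonal complement. Write $f_s^{ij}:\U_j\to\V_i$ for the blocks of $f_s$. For $s$ near $s_0$ the block $f_s^{11}$ is invertible. Multiplying on both sides by invertible triangular morphisms, we transform $f_s$ into $A_s\oplus f_s^{11}$, where
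\begin{equation}\label{EqSchur}
A_s=f_s^{00}-f_s^{01}(f_s^{11})^{-1}f_s^{10}:\U_0\to\V_0
\end{equation}
is the Schur complement. By \eqref{EqRankNullity} we get $\ind f_s=\ind A_s=\dim_\Gamma\U_0-\dim_\Gamma\V_0$. Hence the index is locally constant.
\end{proof}
\end{lemma}

\subsection{Fredholm systems}
Let $H,H'$ be Hilbert spaces and let $T=\sum_g g\otimes T_g$ be an element of the algebraic tensor product $\C[\Gamma]\otimes B(H,H')$. For a representation $\rho$ of $\Gamma$ by bounded operators on a Hilbert space $V$ we put
\[T_\rho:=\sum_g\rho(g)\otimes T_g:V\otimes H\to V\otimes H'.\]

\begin{definition}
$T$ is a \emph{Fredholm system} over $\Gamma$ if there are an orthogonal projection $p$ of finite rank on $H$ and a constant $C$ such that
\begin{equation}\label{EqEstimate}
\|u\|\le C\big(\|T_\rho u\|+\|pu\|\big)
\end{equation}
for every unitary representation $(\rho,V)$ and every $u\in V\otimes H$. For a finite-dimensional representation $W$ we set
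\[\kappa(T,W):=\dim\ker T_W,\qquad\text{and we set}\qquad\kt(T):=\dim_\Gamma\ker T_\lambda.\]
\end{definition}
By \eqref{EqEstimate}, $\kt(T)$ is finite, and for unitary $W$ the operator $T_W$ has finite-dimensional kernel and closed range. Nothing is required of the cokernels.

\begin{lemma}\label{LemOperations}
Let $T$ be a Fredholm system over $\Gamma$.
\begin{enumerate}
\item For a homomorphism $\varphi:\Gamma\to\Gamma'$, the element $\varphi_*T=\sum\varphi(g)\otimes T_g$ is a Fredholm system over $\Gamma'$. If $\varphi$ is injective, then $\kt(\varphi_*T)=\kt(T)$.
\item For a finite-dimensional unitary representation $W$, the element $T^W=\sum g\otimes(W(g)\otimes T_g)$ is a Fredholm system, and
\[\kappa(T^W,\one)=\kappa(T,W),\qquad\kt(T^W)=\dim W\cdot\kt(T).\]
\end{enumerate}
\begin{proof}
We have $(\varphi_*T)_\rho=T_{\rho\circ\varphi}$ and $(T^W)_\rho=T_{\rho\otimes W}$, which gives \eqref{EqEstimate} in both cases. If $\Gamma\subset\Gamma'$, then $\ell^2\Gamma\subset\ell^2\Gamma'$ reduces $\lambda(\Gamma)$ and contains $\delta_1$, so (1) follows from \eqref{EqDim}. The unitary $\delta_h\otimes w\mapsto\delta_h\otimes W(h)w$ intertwines $\lambda\otimes\mathrm{id}_W$ with $\lambda\otimes W$ and fixes $\delta_1\otimes W$ pointwise. So (2) follows from \eqref{EqDim} as well.
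\end{proof}
\end{lemma}

We need Kazhdan's inequality in the following form.
\begin{lemma}\label{LemKazhdan}
If $T$ is a Fredholm system and $(W_i)$ is asymptotically regular, then
\[\limsup_{i\to\infty}\frac{\kappa(T,W_i)}{\dim W_i}\le\kt(T).\]
\begin{proof}
For unitary $\rho$ put $D_\rho=T_\rho^*T_\rho+p$. By \eqref{EqEstimate} its spectrum lies in a compact interval $I\subset(0,\infty)$ which does not depend on $\rho$. Consider
\[B_\rho=pD_\rho^{-1}p\qquad\text{on }V\otimes pH.\]
Since $D_\rho\ge p$ we have $0\le B_\rho\le1$. If $T_\rho u=0$, then $u=D_\rho^{-1}pu$, so $pu$ is fixed by $B_\rho$. Conversely, suppose $B_\rho y=y$ and put $u=D_\rho^{-1}y$. Then $pu=y=D_\rho u$, so $T_\rho u=0$. Thus $p$ restricts to an isomorphism $\ker T_\rho\cong\ker(1-B_\rho)$.

Fix $k\geq1$ and approximate $x^{-1}$ on $I$ by polynomials. This shows that $B_\rho^k$ is approximated in norm, uniformly in $\rho$, by the images under $\rho$ of elements of $\C[\Gamma]\otimes\End(pH)$. Asymptotic regularity therefore gives
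\[\frac{\kappa(T,W_i)}{\dim W_i}\le\frac{\Tr B_{W_i}^k}{\dim W_i}\longrightarrow\sum_j\langle B_\lambda^k(\delta_1\otimes\xi_j),\delta_1\otimes\xi_j\rangle,\]
where $(\xi_j)$ is an orthonormal basis of $pH$. As $k\to\infty$ the right hand side decreases to $\dim_\Gamma\ker(1-B_\lambda)=\kt(T)$.
\end{proof}
\end{lemma}

\subsection{Elliptic operators and coherent sheaves}
Let $\widetilde M\to M$ be a Galois covering of a closed Riemannian manifold with group $\Gamma$. Let $P:C^\infty(M,E)\to C^\infty(M,E')$ be an elliptic differential operator of positive order between Hermitian bundles. For a unitary representation $(\rho,V)$, the twisted operator $P_\rho$ is $\widetilde P$ acting on $V$-valued sections $u$ over $\widetilde M$ with $u(gx)=\rho(g)u(x)$.

For $\rho=\C[\Gamma/\Gamma']$ with $\Gamma'$ of finite index, this is the lift of $P$ to $\Gamma'\backslash\widetilde M$. For $\rho=\lambda$, the formula $u(x)=\sum_hf(h^{-1}x)\delta_h$ identifies it with $\widetilde P$ acting on sections $f\in L^2(\widetilde M,\widetilde E)$, and the deck transformations become the operators $R_g$. We write $\kt(P)$ for the $\Gamma$-dimension of the $L^2$-kernel of $\widetilde P$.

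\begin{proposition}\label{PropReduction}
There is a Fredholm system $T$ over $\Gamma$ with $\kt(T)=\kt(P)$ and $\kappa(T,W)=\dim\ker P_W$ for all finite-dimensional unitary $W$.
\begin{proof}
As in \cite{Atiyah}, choose a parametrix $Q$ whose Schwartz kernel is supported so close to the diagonal that it lifts to $\widetilde M$. Then $K=1-QP$ and $K'=PK$ have smooth kernels supported in the same neighbourhood. The lifted operators are properly supported and satisfy the same identities on distributions. Hence a locally square integrable section $u$ satisfies $\widetilde Pu=0$ if and only if $u=\widetilde Ku$ and $\widetilde K'u=0$.

Let $D\subset\widetilde M$ be a relatively compact measurable fundamental domain, and put $H=L^2(D,\widetilde E)$. Restriction to $D$ identifies the equivariant, locally square integrable $V$-valued sections with $V\otimes H$. On these,
\[(\widetilde Ku)(x)=\sum_{g\in\Gamma}\rho(g)\int_D\widetilde K(x,gy)u(y)\,dy.\]
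Thus $\widetilde K$ acts as $\sum\rho(g)\otimes K_g$, where the $K_g$ are Hilbert--Schmidt, independent of $\rho$, and zero for all but finitely many $g$. The same holds for $K'$. Let $T$ be the column with entries $1-\sum g\otimes K_g$ and $\sum g\otimes K'_g$. Then $\ker T_\rho=\ker P_\rho$.

Finally, choose a projection $p$ of finite rank with $\sum_g\|K_g(1-p)\|\le\frac12$. For unitary $\rho$ we get
\[\|u\|\le\|T_\rho u\|+\Big(\sum_g\|K_g\|\Big)\|pu\|+\tfrac12\|u\|,\]
which implies \eqref{EqEstimate}.
\end{proof}
\end{proposition}

\begin{example}\label{ExCoherent}
Let $X$ be a compact complex manifold. By a theorem of Block \cite{Block}, see also \cite{BSW}, $\Dcoh(X)$ is equivalent to the homotopy category of \emph{cohesive modules}. These are graded smooth vector bundles $E^\bullet$ of finite rank with a flat $\bar\partial$-superconnection $\mathbb E$. If $(E^\bullet,\mathbb E)$ represents $\F$, then the complex of sheaves $(\A^{0,\bullet}_X(E^\bullet),\mathbb E)$ is a fine resolution of $\F$. Its symbol sequence is that of a sum of shifted Dolbeault complexes. So after a choice of Hermitian metrics the Laplacian $\Delta_q$ in total degree $q$ is elliptic, and Hodge theory gives
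\[\dim\ker(\Delta_q)_W=h^q(X,\F\otimes W)\]
for every flat unitary bundle $W$. We put
\[h^q_{(2)}(\widetilde X,\F):=\kt(\Delta_q).\]
This is the $\Gamma$-dimension of the reduced $L^2$-cohomology of the lifted complex. It does not depend on the choices, because homotopy equivalences of cohesive modules are given by bundle maps, and these lift to bounded operators. For a vector bundle it is the usual $L^2$-Dolbeault number. A sheaf theoretic construction of $L^2$-cohomology is given in \cite{CD}.
\end{example}

\section{Centralizing extensions and the comparison inequality}
\subsection{Linear systems}
In this section $G$ is a group, $S\subset G$ is a subgroup, and
\[\Gamma=\langle G,t\mid ts=st\text{ for }s\in S\rangle\]
is the corresponding HNN extension. We call it a \emph{centralizing extension} of $G$. Let $r:\Gamma\to G$ be the retraction with $r(t)=1$.

\begin{definition}
A Fredholm system $L$ over $\Gamma$ is \emph{linear} if $L=a+t\otimes b$ with $a\in\C[G]\otimes B(H,H')$ and $b\in B(H,H')$.
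\end{definition}

The next lemma is Higman's linearization trick. We have to check that it preserves \eqref{EqEstimate}.
\begin{lemma}\label{LemLinear}
For every Fredholm system $T$ over $\Gamma$ there is a linear Fredholm system $L$ with $\kt(L)=\kt(T)$ and $\kt(r_*L)=\kt(r_*T)$.
\begin{proof}
Write each $g$ with $T_g\ne0$ as a word $w_g$ in the alphabet $G\sqcup\{t,t^{-1}\}$. Let $\mathcal W$ be the finite set of final segments of these words, including the empty word $\emptyset$. The system $L$ has source $H^{\mathcal W}$, with components $(u_w)$. It has one row $\sum_gT_gu_{w_g}$, and one further row for each non-empty $w\in\mathcal W$, namely
\[u_w-\gamma u_{w'}\quad\text{if }w=\gamma w',\ \gamma\in G\sqcup\{t\},\qquad\quad tu_w-u_{w'}\quad\text{if }w=t^{-1}w'.\]
It has the form $a+t\otimes b$. For unitary $\rho$, induction on the length $|w|$ gives
\[\|u_w-\rho(w)u_\emptyset\|\le|w|\,\|L_\rho u\|.\]
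The first row then gives $\|T_\rho u_\emptyset\|\le C'\|L_\rho u\|$ with $C'$ independent of $\rho$. So \eqref{EqEstimate} for $T$ implies \eqref{EqEstimate} for $L$, with the projection $u\mapsto pu_\emptyset$. Moreover $u\mapsto u_\emptyset$ is an isomorphism $\ker L_\rho\to\ker T_\rho$. We apply this to the regular representation of $\Gamma$, and to the regular representation of $G$ composed with $r$.
\end{proof}
\end{lemma}

\subsection{Proof of the comparison inequality}
Fix a linear Fredholm system $L=a+t\otimes b$. We write $a$ also for the operator $a_\lambda$, and we put
\[Z=\ker L_\lambda\subset\ell^2\Gamma\otimes H.\]

\begin{proof}[Structure of the proof of Theorem \ref{ThmTree}]\leavevmode
\begin{enumerate}
\item The restrictions of elements of $Z$ to cosets of $G$ span a Hilbert module $\U\supset Z$. We construct a module $\V$ which contains $(a+\phi\otimes b)\U$ for every bounded Borel function $\phi$ of $\lambda(t)$, Lemma \ref{LemInvariant}.
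\item A solution and a vector in the cokernel of $L_\lambda:\U\to\V$ pair to a summable cycle on a tree. This forces the cokernel to vanish, Proposition \ref{PropDense}.
\item We deform $\phi$ from $\lambda(t)$ to $1$ and apply Lemma \ref{LemIndex}.\qedhere
\end{enumerate}
\end{proof}

Consider the graph whose vertices are the cosets $x=Gh$ and whose edges are the cosets $y=Sh$, where $h\in\Gamma$. The edge $y=Sh$ goes from $\partial_0y=Gh$ to $\partial_1y=Gth$. This is the Bass--Serre tree of the HNN extension \cite{Serre}. Note that $ty=Sth$ is again a coset of $S$. As a subset of $\Gamma$, each vertex has two decompositions
\begin{equation}\label{EqVertex}
x=\bigsqcup_{\partial_0y=x}y=\bigsqcup_{\partial_1y=x}ty,
\end{equation}
and we have
\begin{equation}\label{EqCommute}
a1_x=1_xa,\qquad\lambda(t)1_y=1_{ty}\lambda(t).
\end{equation}
Define
\begin{align*}
\U&=\overline{\operatorname{span}}\{1_xu\mid u\in Z,\ x\text{ a vertex}\},\\
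\E&=\overline{\operatorname{span}}\{1_yu\mid u\in Z,\ y\text{ an edge}\},\\
\V&=\overline{a\U+b\E}.
\end{align*}
These are Hilbert modules, because $Z$ is one and $R_g1_Y=1_{Yg}R_g$. Since $u=\sum_x1_xu$ we have $Z\subset\U$, and \eqref{EqVertex} gives $\U\subset\E$.

\begin{lemma}\label{LemInvariant}
Let $\phi$ be a bounded Borel function of the unitary $\lambda(t)$. Then $\phi\E\subset\E$ and $(a+\phi\otimes b)\U\subset\V$.
\begin{proof}
Let $y=Sh$ and $g=h^{-1}t^{\pm1}h$. For $s\in S$ we have $t^{\pm1}sh=shg$. So $\lambda(t)^{\pm1}$ and $R_g$ agree on $\ell^2y$, and for $u\in Z$
\[\lambda(t)^{\pm1}1_yu=R_g1_yu=1_{yg}R_gu\in\E.\]
Hence $\E$ reduces $\lambda(t)$, and it is invariant under $\phi$. The second claim follows from $\U\subset\E$.
\end{proof}
\end{lemma}

\begin{proposition}\label{PropDense}
The morphism $L_\lambda:\U\to\V$ has dense range.
\begin{proof}
Let $\eta\in\V$ be orthogonal to $L_\lambda\U$, and let $u\in Z$. Define a function on the edges by
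\[c(y)=\langle(\lambda(t)\otimes b)1_yu,\eta\rangle.\]
By \eqref{EqCommute} we have $|c(y)|\le\|b\|\,\|1_yu\|\,\|1_{ty}\eta\|$. Both the sets $y$ and the sets $ty$ partition $\Gamma$, so $\sum_y|c(y)|<\infty$ by the Cauchy--Schwarz inequality.

Let $x$ be a vertex. We use first that $1_xu\in\U$, and then that $L_\lambda u=0$. Together with \eqref{EqVertex} and \eqref{EqCommute} this gives
\begin{align}
0&=\langle L_\lambda1_xu,\eta\rangle=\langle a1_xu,\eta\rangle+\sum_{\partial_0y=x}c(y),\label{EqOut}\\
0&=\langle L_\lambda u,1_x\eta\rangle=\langle a1_xu,\eta\rangle+\sum_{\partial_1y=x}c(y).\label{EqIn}
\end{align}
Fix an edge $y_0$. Removing it splits the tree into two components. Sum the difference of \eqref{EqOut} and \eqref{EqIn} over all vertices in the component of $\partial_0y_0$. The resulting series in the $c(y)$ converges absolutely. Every edge inside the component occurs twice with opposite signs, and the only other edge that occurs is $y_0$. Hence $c(y_0)=0$.

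So $c$ vanishes identically, and \eqref{EqOut} gives $\langle a1_xu,\eta\rangle=0$ for all $x$. As $u\in Z$ was arbitrary, $\eta$ is orthogonal to $a\U$ and to $b\lambda(t)\E$. The latter space equals $b\E$ by Lemma \ref{LemInvariant}. Thus $\eta$ is orthogonal to $\V$, and $\eta=0$.
\end{proof}
\end{proposition}

\begin{theorem}[Comparison inequality]\label{ThmTree}
Every Fredholm system $T$ over the centralizing extension $\Gamma$ of $G$ satisfies $\kt(T)\le\kt(r_*T)$.
\begin{proof}
By Lemma \ref{LemLinear} we may assume that $T=L$ is linear. Write $\lambda(t)=e^{i\theta}$, where $\theta$ is a bounded self-adjoint Borel function of $\lambda(t)$. It commutes with $\lambda(S)$ and with all $R_g$. So for $s\in[0,1]$ there is a unitary representation $\rho_s$ of $\Gamma$ on $\ell^2\Gamma$ with
\[\rho_s|_G=\lambda|_G,\qquad\rho_s(t)=e^{is\theta}.\]
By Lemma \ref{LemInvariant}, the operators $L_{\rho_s}=a+e^{is\theta}\otimes b$ restrict to a norm continuous path of morphisms $f_s:\U\to\V$.

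By \eqref{EqEstimate}, each $f_s$ is bounded below on $\U_1=\U\cap\ker p$. The projection $p$ maps $\U\ominus\U_1$ injectively to $\ell^2\Gamma\otimes pH$, so this complement has finite dimension. Hence each $f_s$ is left Fredholm. Since $Z\subset\U$ we have $\ker f_1=Z$. Proposition \ref{PropDense} and Lemma \ref{LemIndex} now give
\[\kt(L)=\ind f_1=\ind f_0\le\dim_\Gamma\ker L_{\rho_0}.\]
Finally $\rho_0=\lambda\circ r$. So the right hand side is $\kt(r_*L)$, by Lemma \ref{LemOperations}(1) applied to $G\subset\Gamma$.
\end{proof}
\end{theorem}

\begin{corollary}\label{CorInequality}
Let $T$ be a Fredholm system over a special group. Then every finite-dimensional unitary representation $W$ satisfies
\[\kappa(T,W)\ge\dim W\cdot\kt(T).\]
\begin{proof}
By Lemma \ref{LemOperations}(2) we may assume that $W=\one$. By Lemma \ref{LemOperations}(1) we may then assume that the group is $A(\Lambda)$. If $\Lambda$ is empty, the two sides agree. Otherwise pick a vertex $t$. Then $A(\Lambda)$ is the centralizing extension of $A(\Lambda\setminus t)$ along the subgroup generated by the neighbours of $t$. By Theorem \ref{ThmTree} and induction on the number of vertices,
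\[\kt(T)\le\kt(r_*T)\le\kappa(r_*T,\one)=\kappa(T,\one).\qedhere\]
\end{proof}
\end{corollary}

\section{Tensor models and integrality}
\subsection{Construction of tensor models}
Fix a finite graph $\Lambda$. Let $J$ be the collection of all sets of vertices which consist either of one vertex or of two non-adjacent vertices.

\begin{definition}
A \emph{tensor model} is a family $(V_j)_{j\in J}$ of non-zero finite-dimensional Hilbert spaces. We attach to it
\[V=\bigotimes_{j\in J}V_j,\qquad\A_v=\bigotimes_{j\ni v}\End(V_j)\subset\End(V),\qquad\Omega=\prod_v\A_v^\times.\]
We write $\Omega_u\subset\Omega$ for the subgroup of unitary tuples.
\end{definition}
If $v$ and $v'$ are adjacent, then no $j$ contains both, so $\A_v$ and $\A_{v'}$ commute. Thus every point $\rho\in\Omega$ is a representation of $A(\Lambda)$ on $V$. The groups $\Omega$ and $\Omega_u$ are connected, and $\Omega_u$ is a real form of $\Omega$. In particular, if $O\subset\Omega$ is open, connected and meets $\Omega_u$, then no non-zero holomorphic function on $O$ vanishes on all of $O\cap\Omega_u$. A tensor product of representations from two models belongs to the model $(V_j\otimes V_j')$.

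\begin{lemma}\label{LemModels}
There is an asymptotically regular sequence of unitary representations of $A(\Lambda)$ each of which belongs to a tensor model.
\begin{proof}
It suffices to find, for each $g\neq1$, a unitary $\rho$ in some model such that $\rho(g)$ is not a scalar. Indeed, the normalized trace of $\rho(g)$ then has modulus less than $1$, and suitable tensor products of these representations form the required sequence. The condition that $\rho(g)$ be scalar is holomorphic in $\rho$. So it is enough to find such a $\rho$ in $\Omega$.

Let $\mathcal M$ be the monoid generated by symbols $X_v$, with the relations that symbols of adjacent vertices commute. We use two standard facts.
\begin{enumerate}
\item The Magnus map $v\mapsto1+X_v$ embeds $A(\Lambda)$ in the group of units of the degree completion $\C[[\mathcal M]]$, see \cite{DK,Wade}.
\item Two words are equal in $\mathcal M$ if, for every $j\in J$, they become equal after deleting all letters outside $j$.
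\end{enumerate}
To see (2), suppose that the first word begins with $X_v$. Then the first occurrence of $X_v$ in the second word is preceded only by letters adjacent to $v$. We move it to the front and argue by induction on the length.

By (1), the image of $g$ is $1+m+(\text{terms of degree}>n)$, where $m\neq0$ is homogeneous of some degree $n\ge1$. Let $V_j$ have as orthonormal basis the words of length at most $n$ in the alphabet $j$. For $v\in j$, let $C_{v,j}$ be the operator which writes $v$ in front of a word and kills the words of length $n$. Let $X_v$ act as $\bigotimes_{j\ni v}C_{v,j}\in\A_v$.

Grade $V$ by the total length of the words in the factors with $|j|=1$. Each $X_v$ raises the degree by one. So $\C[[\mathcal M]]$ acts on $V$, and $\rho(v)=1+X_v$ defines a point of $\Omega$. Let $\omega\in V$ be the tensor product of the empty words. By (2), distinct elements of $\mathcal M$ of degree $n$ send $\omega$ to distinct basis vectors. Hence $\rho(g)\omega$ has the non-zero component $m\omega$ in degree $n$, and $\rho(g)$ is not a scalar.
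\end{proof}
\end{lemma}

\subsection{The generic kernel}
\begin{proposition}\label{PropDivisible}
Let $T$ be a Fredholm system over $A(\Lambda)$. For every tensor model, the number $\min_{\rho\in\Omega_u}\kappa(T,\rho)$ is divisible by $N=\dim V$.
\begin{proof}
The operator $T_\rho$ depends holomorphically on $\rho\in\Omega$. Let $\sigma\in\Omega_u$. Decompose the source along $\ker T_\sigma$ and the target along the closed range of $T_\sigma$. On a connected neighbourhood $O\subset\Omega$ of $\sigma$, formula \eqref{EqSchur} defines a holomorphic family of maps
\[A(\rho):\ker T_\sigma\to(\operatorname{ran}T_\sigma)^\perp,\qquad\ker A(\rho)\cong\ker T_\rho,\]
with finite-dimensional source. Its rank is maximal wherever a suitable minor, which is a non-zero holomorphic function, does not vanish. So $\kappa(T,\rho)$ takes its minimum $k(\sigma)$ over $O$ on an open dense subset of $O$, and this subset meets $\Omega_u$. By density, $k(\sigma)$ does not depend on $O$ and is locally constant in $\sigma$. Since $\Omega_u$ is connected, $k(\sigma)$ is a constant $k$, and $k=\min_{\Omega_u}\kappa(T,\cdot)$.

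We compute $k$ at the point $\sigma$ where all generators act as the identity. There $T_\sigma=\mathrm{id}_V\otimes T_\one$, so
\[A(\rho):V\otimes H_0\to V\otimes(\operatorname{ran}T_\one)^\perp,\qquad H_0=\ker T_\one.\]
Choose a finite-dimensional subspace $H_1\subset(\operatorname{ran}T_\one)^\perp$ so large that projecting to $V\otimes H_1$ does not lower the maximal rank, and replace $A$ by this projection. Let $\OO$ be the ring of germs of holomorphic functions at $\sigma$. We obtain an exact sequence of $\OO$-modules
\[\OO\otimes V\otimes H_0\xrightarrow{\ A\ }\OO\otimes V\otimes H_1\to\mathcal Q\to0.\]
Therefore $k=N(\dim H_0-\dim H_1)+\rk_\OO\mathcal Q$. Since $\OO$ is a regular local ring, $\mathcal Q$ has a finite free resolution, and
\[\rk_\OO\mathcal Q=\sum_i(-1)^i\dim\Tor_i^\OO(\mathcal Q,\C).\]
It remains to show that $N$ divides every term of this sum.

Let $N_j=\dim V_j$. The Heisenberg group over $\Z/N_j$ acts on $V_j$ by clock and shift matrices. Let $\mathsf H$ be the product of these groups. Its centre acts on $V$ by a character $\chi$. By the finite Stone--von Neumann theorem, every finite-dimensional representation of $\mathsf H$ with central character $\chi$ is a direct sum of copies of $V$.

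The group $\mathsf H$ acts linearly on $\mathfrak a=\bigoplus_v\A_v$ by conjugation. This action fixes $\sigma$, and the centre acts trivially. For $h\in\mathsf H$ we have $T_{h\rho h^{-1}}=hT_\rho h^{-1}$. The decompositions used to define $A$ involve only the factors $H$ and $H'$, so $A(h\rho h^{-1})=hA(\rho)h^{-1}$ as well. Consequently the formula $(h\cdot f)(\rho)=hf(h^{-1}\rho h)$ defines an action of $\mathsf H$ on $\mathcal Q$. It is compatible with the action on $\OO$ and has central character $\chi$.

We regard $\mathfrak a^*$ as the space of linear coordinates centred at $\sigma$. The Koszul complex $\mathcal Q\otimes\bigwedge^\bullet\mathfrak a^*$ computes $\Tor_\bullet^\OO(\mathcal Q,\C)$, and it is a complex of $\mathsf H$-modules with central character $\chi$. So its homology groups, which are finite-dimensional, are sums of copies of $V$.
\end{proof}
\end{proposition}

\begin{theorem}[Integrality]\label{ThmInteger}
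Let $T$ be a Fredholm system over a special group. Then $\kt(T)$ is an integer, and there is a finite-dimensional unitary representation $W$ with $\kappa(T,W)=\dim W\cdot\kt(T)$.
\begin{proof}
Representations restrict to subgroups, so by Lemma \ref{LemOperations}(1) we may assume that the group is $A(\Lambda)$. Let $(\rho_i)$ be the sequence of Lemma \ref{LemModels}. Let $W_i$ minimize $\kappa(T,\cdot)$ among the unitary points of the model containing $\rho_i$. By Corollary \ref{CorInequality},
\[\kt(T)\le\frac{\kappa(T,W_i)}{\dim W_i}\le\frac{\kappa(T,\rho_i)}{\dim\rho_i}.\]
By Lemma \ref{LemKazhdan} the middle terms converge to $\kt(T)$. They are integers by Proposition \ref{PropDivisible}, so they equal $\kt(T)$ for large $i$.
\end{proof}
\end{theorem}

\section{Approximation on virtually special coverings}
\subsection{Elliptic operators}
\begin{theorem}\label{ThmElliptic}
Let $P$ be an elliptic differential operator of positive order on a closed manifold $M$. Let $\widetilde M\to M$ be a Galois covering whose group $\Gamma$ has a special subgroup of finite index $d$.
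\begin{enumerate}
\item For every asymptotically regular sequence $(W_i)$,
\[\lim_{i\to\infty}\frac{\dim\ker P_{W_i}}{\dim W_i}=\kt(P).\]
In particular $\dim\ker P_i/[\Gamma:\Gamma_i]\to\kt(P)$ along every descending chain of normal subgroups of finite index with trivial intersection.
\item $\kt(P)\in\frac1d\Z$.
\item If $\Gamma$ is special, then $\kt(P)$ is the minimum of $\dim\ker P_W/\dim W$ over all finite-dimensional unitary representations $W$, and this minimum is attained.
\end{enumerate}
\begin{proof}
Proposition \ref{PropReduction} transfers our results on Fredholm systems to elliptic operators. Part (3) is then Corollary \ref{CorInequality} together with Theorem \ref{ThmInteger}.

Let $\Gamma'\subset\Gamma$ be the special subgroup, and let $P'$ be the lift of $P$ to $\Gamma'\backslash\widetilde M$. Then $\kt(P')=d\,\kt(P)$, so (2) follows from Theorem \ref{ThmInteger}.

For (1), write $\C[\Gamma/\Gamma']=\one\oplus W'$. Pushing sections down from $\Gamma'\backslash\widetilde M$ to $M$ identifies the twist of $P'$ by $W_i|_{\Gamma'}$ with the twist of $P$ by $W_i\otimes\C[\Gamma/\Gamma']$. So Corollary \ref{CorInequality} for $P'$ reads
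\[d\,\kt(P)\le\frac{\dim\ker P_{W_i}}{\dim W_i}+\frac{\dim\ker P_{W_i\otimes W'}}{\dim W_i}.\]
If $d=1$, the last term is absent. Otherwise $(W_i\otimes W')$ is asymptotically regular, and by Lemma \ref{LemKazhdan} the last term has upper limit at most $(d-1)\kt(P)$. In both cases
\[\liminf_{i\to\infty}\frac{\dim\ker P_{W_i}}{\dim W_i}\ge\kt(P).\]
Lemma \ref{LemKazhdan} gives the opposite inequality for the upper limit.
\end{proof}
\end{theorem}

\begin{remark}
The subgroup $S$ in Theorem \ref{ThmTree} is arbitrary. So Corollary \ref{CorInequality} holds, with the same proof, for all subgroups of groups obtained from the trivial group by finitely many centralizing extensions. Part (1) then holds for all deck groups which contain such a group with finite index. An example is the double of a free group along any subgroup.
\end{remark}

\subsection{Coherent sheaves}
Let $X$ be a compact complex manifold and $\widetilde X\to X$ a Galois covering with group $\Gamma$. For a descending chain $(\Gamma_i)$ of normal subgroups of finite index with trivial intersection we put $X_i=\Gamma_i\backslash\widetilde X$. The pullback of a sheaf to $X_i$ is denoted by the same letter.

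\begin{theorem}\label{ThmCoherent}
Let $\F\in\Dcoh(X)$, and suppose that $\Gamma$ has a special subgroup of finite index $d$. Then for every $q$
\[\lim_{i\to\infty}\frac{h^q(X_i,\F)}{[\Gamma:\Gamma_i]}=h^q_{(2)}(\widetilde X,\F)\in\tfrac1d\Z.\]
If $\Gamma$ is special, then
\begin{equation}\label{EqFinal}
h^q(X,\F\otimes W)\ge\dim W\cdot h^q_{(2)}(\widetilde X,\F)
\end{equation}
for all $q$ and all finite-dimensional unitary representations $W$ of $\Gamma$, and there is one $W$ for which equality holds for all $q$.
\begin{proof}
Apply Theorem \ref{ThmElliptic} to the operators $\Delta_q$ of Example \ref{ExCoherent}. For the last claim, choose $W$ attaining the minimum for the finite direct sum $\bigoplus_q\Delta_q$. The sum over $q$ of the inequalities \eqref{EqFinal} is then an equality, so each of them is an equality.
\end{proof}
\end{theorem}

\begin{example}
The whole theorem applies to any $X$ with a map to a product of compact curves and complex tori, and to the covering defined by the kernel of the induced map on fundamental groups. This includes the universal coverings of smooth complete intersections of ample divisors in products of curves, in dimension at least two. It also includes those of the projective manifolds of Dimca, Papadima and Suciu \cite{DPS}, whose fundamental groups are subgroups of products of surface groups. By \cite{Agol}, the first part applies to the universal coverings of the non-K\"ahler threefolds $\Gamma\backslash\mathrm{SL}_2(\C)$ with $\Gamma$ a torsion-free cocompact lattice.
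\end{example}

We end with two immediate consequences of \eqref{EqFinal}. The first produces sections on $X$ from square integrable sections on $\widetilde X$, whereas a Poincar\'e series would need integrable ones.
\begin{corollary}[Descent of sections]\label{CorSections}
Let $\Gamma$ be special and let $E$ be a holomorphic vector bundle on $X$. If its pullback to $\widetilde X$ has a non-zero $L^2$ holomorphic section, then $h^0(X,E\otimes W)\ge\dim W$ for every finite-dimensional unitary representation $W$. In particular $H^0(X,E)\neq0$.
\end{corollary}

\begin{corollary}[Non-abelian generic vanishing]
Let $\Gamma$ be special and let $I$ be a set of integers. Then $h^q_{(2)}(\widetilde X,\F)=0$ for all $q\in I$ if and only if there is a finite-dimensional unitary representation $W$ of $\Gamma$ with $H^q(X,\F\otimes W)=0$ for all $q\in I$.
\end{corollary}

\begin{remark}\label{RmkFake}
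Inequality \eqref{EqFinal} and Corollary \ref{CorSections} do not extend to all torsion-free residually finite groups. A fake projective plane $X$ is a compact quotient of the unit ball in $\C^2$ with $H^0(X,K_X)=0$, while $dz_1\wedge dz_2$ is a square integrable holomorphic section of the canonical bundle of the ball.
\end{remark}

\end{document}
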